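# A short proof of Jung's theorem on bounded ray connections in quadratic matings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung showed that for three large families of pairs of quadratic polynomials, including geometrically infinite ones, all ray-equivalence classes are trees of diameter at most eight. Hence the topological mating exists. We give a simpler proof. One short lemma about walks of nine rays excludes cycles and gives the bound eight at the same time. No Hubbard trees are used. We also show that eight is optimal.

## 1. The theorem

Let $f_a(z)=z^2+a$, with Julia set $J_a$ and filled Julia set $K_a$. **All Julia sets below are connected and locally connected.** Let $\gamma_a(\theta)$ be the landing point of the dynamic ray of angle $\theta\in\mathbb R/\mathbb Z$. Let $\gamma_M(\theta)$ be the landing point of the parameter ray of the Mandelbrot set $M$. Let $M_t$ be the limb of rotation number $t$, including its root.

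The formal mating of $f_p$ and $f_q$ glues the two dynamical planes along their circles at infinity. The ray $\theta$ of $f_p$ then continues as the ray $-\theta$ of $f_q$. Put $c=\bar q$, so that $\gamma_q(-\theta)=\overline{\gamma_c(\theta)}$. The nontrivial *ray classes* are the components of the following bipartite multigraph $G$:

- the vertex set is $J_p\sqcup J_c$;
- each angle $\theta$ is an edge joining $\gamma_p(\theta)$ to $\gamma_c(\theta)$.

The *topological mating exists* if collapsing the ray classes gives a sphere on which the induced map is a branched covering.

Following Jung, a parameter is *centered on* a vein if it lies on the vein, or in a small Mandelbrot set whose spine (the copy of $[-2,1/4]$) lies on the vein.

**Theorem** (Jung [J, Theorem 4.2, with the bound of Proposition 4.1]). *Suppose that one of the following holds.*

*(a) $q$ is in the Airplane component or is centered on the real axis before it, and $p\in M_t$ with $0<t\le 1/3$ or $2/3\le t<1$.*

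*(b) $q$ is centered on the vein to $\gamma_M(1/6)$, and $p\in M_t$ with $0<t<1/2$ or $2/3<t<1$.*

*(c) $q$ is centered on the vein to $\gamma_M(1/4)$, and $p\in M_t$, with $1/3\le t\le1/2$, lies on or between the veins to $\gamma_M(3/14)$ and $\gamma_M(5/14)$.*

*Then every ray class is a tree of diameter at most $8$, and the topological mating of $f_p$ and $f_q$ exists.*

### Previous work

Matings of parameters in non-conjugate limbs exist in the postcritically finite case, by Rees, Shishikura and Tan [Ta, Sh]. Haïssinsky and Tan [HT] extended this to the geometrically finite case. These results rest on Thurston's theorem and give no explicit bound on ray classes.

Milnor [M3] bounded the classes directly for $p=q=\gamma_M(1/4)$. Jung proved the theorem above by the method of forbidden angles, which he credits to Shishikura and Tan [ST]. Recently Sodré [So] used automata to compute the direct ray connections between Hubbard trees. His existence criterion [So, Corollary 1.2] assumes that there are none, which already fails in Milnor's example.

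Jung's is the only proof of the theorem that I know. It has four steps:

1. Construct generalized Hubbard trees, with separate treatment of Fatou components and small Julia sets.
2. Push pieces of a ray class forward to a configuration of diameter at most four.
3. Pull this configuration back through the two critical orbits. This gives the bound 16; the improvement to 8 is left to a sketch.
4. Exclude cycles by studying ray connections between the critical values.

### What is new

Lemma 1 replaces steps 2–4 and needs no Hubbard tree. Its proof applies one observation twice: an orbit passes through a non-periodic point at most once. We also show that the bound 8 is attained (Section 5).

The rest of the proof checks the parameter ranges. For this we use Jung's forbidden intervals and verify them with Thurston's idea of following the length of a leaf [Th]. Jung's pullback argument is needed only for one explicit tree with six edges.

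The cited inputs are the classical facts (F1)–(F4) about a single polynomial, and Moore's theorem in the form (F5). No result of [J] is used.

## 2. Nine rays

Let $\sigma(\theta)=2\theta$. Iterates include the zeroth one. This section uses only the following fact.

**(F1) Rays** ([M1, §18], [K]). We have $\gamma_a(2\theta)=f_a(\gamma_a(\theta))$ and $\gamma_a(\theta+\frac12)=-\gamma_a(\theta)$. Finitely many rays land at each point. The rays landing at a periodic point are periodic, all with the same period.

An *$a$-leaf* is a pair of distinct angles with the same landing point in $J_a$. Let $B_a$ be the set of all ends of $a$-leaves. A leaf *collapses* if some iterate of $\sigma$ identifies its ends. One step before this first happens, the leaf is a *diameter* $\{x,x+\frac12\}$, which lands at $0$ by (F1).

If $a\in J_a$, then $a$ is not periodic, since otherwise its only preimage $0$ would lie on a superattracting cycle. In particular the orbit of $a$ avoids $0$, so **a leaf landing at $a$ never collapses.**

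A walk in $G$ is *reduced* if consecutive edges are distinct. A cycle, including a double edge, gives reduced walks of every length. So if there is no reduced walk with nine edges, then all ray classes are trees of diameter at most $8$.

**Lemma 1.** *Suppose that no diameter is both a $p$-leaf and a $c$-leaf, and that $G$ has a reduced walk with nine edges. Let $E$ be the union of the forward orbits of those edges of the walk that lie in $B_c$. Then some non-collapsing $p$-leaf has both ends in $E$.*

*Proof.* Suppose instead that every $p$-leaf in $E$ collapses. Then at most one angle of $E$ lands at the critical value $p$.

Consecutive edges of the walk form eight leaves, alternately of $p$ and of $c$. Seven consecutive ones have the types $c,p,c,p,c,p,c$. So $E$ contains three $p$-leaves
$$\ell_1=\{x_1,x_2\},\qquad \ell_2=\{x_3,x_4\},\qquad \ell_3=\{x_5,x_6\}$$
such that $\{x_2,x_3\}$ and $\{x_4,x_5\}$ are $c$-leaves. Let $z,z'\in J_c$ be the landing points of these two $c$-leaves.

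Each $\ell_i$ becomes a diameter at some time $n_i$. One step later it becomes an angle of $E$ landing at $p$. There is only one such angle, say $\theta$, so all three diameters equal $D=\sigma^{-1}(\theta)$.

Since $p$ is not periodic, neither is $\theta$. By (F1), neither is $w=\gamma_c(\theta)$. Hence
$$\text{every orbit of } f_c \text{ passes through } w \text{ at most once.}\tag{$*$}$$

The orbit of $z$ is at $w$ at times $n_1+1$ and $n_2+1$. The orbit of $z'$ is there at times $n_2+1$ and $n_3+1$. By $(*)$, we have $n_1=n_2=n_3=:n$.

Thus $\sigma^{n+1}$ maps all six angles to $\theta$, so the two $c$-leaves collapse as well. Therefore $f_c^k(z)=0=f_c^{k'}(z')$ for some $k,k'\le n$. The $f_c$-orbit of $0$ is at $w$ at times $n+1-k$ and $n+1-k'$. By $(*)$, we have $k=k'$.

It follows that $f_c^n(z)=f_c^n(z')$. These are the landing points in $J_c$ of $\sigma^n x_3$ and $\sigma^n x_4$, the two ends of $D$. So $D$ is both a $p$-leaf and a $c$-leaf, a contradiction. ∎

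It now suffices to find an interval that every non-collapsing $p$-leaf visits infinitely often, but every angle of $B_c$ visits only finitely often. Here a leaf *visits* an interval when an end of one of its iterates lies there.

## 3. Where leaves go

We recall the standard description of the parameters by angles.

**(F2) Limbs** ([M2]). Let $\theta_-<\theta_+$ be the angles of the root of $M_t$. The intervals $[\theta_-,\theta_+]\subset(0,1)$ are pairwise disjoint, are ordered like $t$, and have length at most $1/3$. For $t=\frac13,\frac12,\frac23$ they are $[\frac17,\frac27]$, $[\frac13,\frac23]$, $[\frac57,\frac67]$.

For $a\in M_t$, the angles of the fixed point $\alpha_a$ form one cycle. It contains $\theta_-$, $\theta_+$, $\theta_+/2$ and $(\theta_-+1)/2$. The sector at $\alpha_a$ that contains $a$ has the angles $(\theta_-,\theta_+)$.

**(F3) Veins** ([Th, D2]; see also [Ti]). For $a\in M_t$, let $m(a)\subset[\theta_-,\theta_+]$ be the closed interval under Thurston's minor leaf. If $a\in J_a$, this is the smallest interval containing the angles of the critical value $a$. Otherwise, its ends are the two angles that land at the root of the Fatou component containing $a$ and are adjacent to that component.

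The minor leaf gives the position of $a$ in the pinched-disk model of $M$. Veins and their sides are read from it in the usual way:

- If $a$ is on the vein to $\gamma_M(\vartheta)$, then $\vartheta\in m(a)$.
- If $a$ is on or between the veins to $\gamma_M(\vartheta)$ and $\gamma_M(\vartheta')$, then $m(a)$ meets $[\vartheta,\vartheta']$.
- If $a\in M_{1/2}$ is in the Airplane component or on the real axis before it, then $m(a)=[u,1-u]$ with $\frac13\le u\le\frac37$. The rays $u$ and $1-u$ land together, and no other ray lands with them. We have $u=\frac37$ only in the Airplane component and at its root.

**(F4) Tuning** (Douady–Hubbard; see [D1, H]). Let $a$ lie in a small Mandelbrot set with center $a_0$ and tip $a^*$, the copy of $-2$. Then $K_a$ arises from $K_{a_0}$ by replacing each closed bounded Fatou component with a copy of the small filled Julia set.

In terms of angles, every angle of $B_a$ either lies in $B_{a_0}$ or lands, for $f_{a_0}$, on the boundary of a bounded Fatou component. At the tip the inserted sets are segments, and all of these angles lie in $B_{a^*}$. Hence $B_a\subset B_{a^*}$.

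The *length* of a leaf is the distance between its ends in $\mathbb R/\mathbb Z$. A leaf is *long* if its length is at least $1/3$. For a leaf that is not a diameter, its *arc* is the shorter closed arc between its ends. Its *sector* is the corresponding open region of the plane, bounded by the two rays and their landing point.

**Lemma 2.** *Let $a$ lie in a limb.*

1. *If a leaf is not long, then either its image is long or $\sigma$ maps its arc onto the arc of its image. Every non-collapsing leaf is long at infinitely many times.*
2. *If a long leaf $L$ does not land at $0$, then $\sigma L$ has length at most $1/3$, its sector contains $a$, and its arc contains $m(a)$.*

*Proof.* (1) A length $d<1/4$ doubles. A length $d\in[1/4,1/3)$ becomes $1-2d>1/3$.

(2) Write $L=\{x,x+d\}$ with $1/3\le d<1/2$. The ray pairs $L$ and $L+\frac12$ are disjoint, and together they form the preimage of the ray pair $\sigma L$. They cut the plane into three regions. The map $z\mapsto -z$ exchanges the outer two, so the middle one contains $0$.

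The middle region contains the rays with angles in $(x+d,x+\frac12)$. So it maps into the sector with angles $(2x+2d,2x+1)$, of width $1-2d\le1/3$. This sector therefore contains $a$, and also the Fatou component of $a$ if there is one. Hence the arc of $\sigma L$ contains both ends of $m(a)$. Since both arcs have length at most $1/3$, it contains $m(a)$. ∎

**Lemma 3.** *Let $p\in M_t$ and $m(p)=[\mu_-,\mu_+]$. Every non-collapsing $p$-leaf visits each of the following intervals infinitely often:*
$$[\theta_-,\mu_-],\qquad[\mu_+,\theta_+],\qquad A_0=[\theta_-/2,\theta_+/2],\qquad A_1=A_0+\tfrac12 .$$

*Proof.* Each of the four intervals contains an angle of $\alpha_p$, by (F2). This settles the case where some iterate lands at $\alpha_p$. Suppose that none does.

At most one iterate lands at $0$. So at infinitely many times the iterate $L$ is long and does not land at $0$. The sector of $\sigma L$ then contains $p$.

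This sector does not contain $\alpha_p$. Indeed, by Lemma 2(1) some leaf at $\alpha_p$ is long, and it cannot fit in an open arc of length at most $1/3$. Thus the closed sector misses the rays at $\alpha_p$, and so lies between the rays $\theta_-$ and $\theta_+$. Therefore $\sigma L=\{x,y\}$ with
$$\theta_-<x\le\mu_-\le\mu_+\le y<\theta_+ .$$
The ends of $L$ lie in the interiors of $A_0$ and $A_1$. There is one in each, because these intervals have length at most $1/6$. ∎

**Lemma 4.** *Let $a$ lie in a limb. Let $I$ be an open arc of length at most $1/3$ between two consecutive angles of a point of $J_a$. Suppose that $I$ contains none of the sets $\sigma^k(m(a))$, $k\ge0$. Then every angle of $B_a$ visits $I$ only finitely often.*

*Proof.* Rays do not cross, so a leaf with one end in $I$ has both ends in $I$. Such a leaf is not long, and its arc contains no $\sigma^k(m(a))$.

Consider first a leaf with no iterate landing at $0$. By Lemma 2 and induction, from its first long iterate onward, every iterate either is long or has some $\sigma^k(m(a))$ in its arc. These iterates therefore have no end in $I$.

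If instead some iterate lands at $0$, then both ends are eventually mapped to angles of $a$. If $a$ has several angles, each is an end of a leaf at $a$, and the first case applies. If $a$ has only one angle, that angle is $m(a)$, whose orbit avoids $I$ by hypothesis. ∎

## 4. Proof of the theorem

Suppose that $G$ has a reduced walk with nine edges.

Then $B_c\neq\emptyset$, so $J_q$ is not a Jordan curve. This excludes the interior of the main cardioid and its cusp. Hence $c\in M_{1/2}$ in case (a), and $c\in M_{2/3}$ in cases (b) and (c).

In every case $p$ lies in a different limb from $c$. A common diameter would double to an angle landing at both critical values, which is impossible by (F2). So Lemma 1 gives a non-collapsing $p$-leaf $\ell$ with both ends in $E$.

Let $q^*=q$ if $q$ lies on the relevant vein or in the Airplane component. Otherwise let $q^*$ be the tip of the given small Mandelbrot set; this tip lies on the vein. By (F4), $B_c=-B_q\subset -B_{q^*}$. Consequently:

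> If $I$ satisfies the hypotheses of Lemma 4 for $a=q^*$, then $\ell$ visits $-I$ only finitely often.

In cases (b) and (c) we have $q^*\in M_{1/3}$, so the angles of $-\alpha_{q^*}$ are $\frac1{14},\frac9{14},\frac{11}{14}$. Below, $\theta_\pm$, $\mu_\pm$, $A_0$ and $A_1$ refer to $p$.

**Case (b).** Take $I=(\frac{11}{14},\frac{15}{14})$. The orbit $\frac16,\frac13,\frac23$ of $\frac16\in m(q^*)$ avoids $I$, so Lemma 4 applies. We have $-I=(-\frac1{14},\frac3{14})$.

- If $t<\frac12$, then $A_0\subset(0,\frac16)\subset -I$.
- If $t>\frac23$, then $A_1\subset(\frac{13}{14},1)\subset -I$.

Both contradict Lemma 3.

**Case (c).** Take $I=(\frac9{14},\frac{11}{14})$. The orbit $\frac14,\frac12,0$ of $\frac14\in m(q^*)$ avoids $I$, so Lemma 4 applies. The ends of $-I=(\frac3{14},\frac5{14})$ are not periodic. So $\ell$ visits even the closed interval $[\frac3{14},\frac5{14}]$ only finitely often. By (F3), $m(p)$ meets this closed interval.

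- If $t<\frac12$, then $[\mu_+,\theta_+]\subset[\frac3{14},\frac13]$.
- If $t=\frac12$, then $[\theta_-,\mu_-]\subset[\frac13,\frac5{14}]$.

Both contradict Lemma 3.

**Case (a).** After conjugating both parameters if necessary, we may assume $t\le\frac13$.

Take $I=(u,1-u)$, the interior of $m(q^*)$. It is too short to contain any of the closed arcs $\sigma^k(m(q^*))$. So $\ell$ visits $-I=I\supset(\frac37,\frac47)$ only finitely often.

An orbit can enter $(-\frac17,\frac17)$ from outside only from $(\frac37,\frac47)$. It cannot stay in $(-\frac17,\frac17)$ forever unless it is at $0$. Hence $\ell$ visits $(0,\frac17)$ only finitely often.

By Lemma 3, however, $\ell$ visits $A_0\subset(0,\frac17]$ infinitely often. So $t=\frac13$, and an end of $\ell$ falls into the cycle $\frac17,\frac27,\frac47$. Then $\frac47\notin I$, which forces $u=\frac37$.

Only one situation remains: $p\in M_{1/3}$, the parameter $c$ is in the Airplane component or at its root, and the walk is eventually mapped into the component $C$ of $G$ that contains the edge $\frac17$.

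By (F1), all edges of $C$ have period three, so they are among the six angles $k/7$, $1\le k\le 6$. Their landing pattern is as follows.

- In $J_c$ they land in the three pairs $\{k/7,-k/7\}$.
- In $J_p$ the angles $\frac17,\frac27,\frac47$ land at $\alpha_p$.
- The angles $\frac37,\frac57,\frac67$ land at three further points of $J_p$. Indeed, if two of them landed together then all three would, but the rays at $\alpha_p$ separate $\frac37$ from $\frac57$.

So $C$ is a tripod with legs of length two, a tree of diameter $4$.

Since $c\notin J_c$, doubling acts on $G$ as a two-sheeted covering, branched at most over the vertex $p$. The preimage of a tree component therefore consists of two copies of it. They are glued at one vertex if the tree contains $p$, and are disjoint otherwise.

The components through which our walk passes, up to its first arrival in $C$, are distinct. So at most one of them contains $p$. The walk therefore lies in a copy of $C$, or in two copies glued at a vertex. Neither has a reduced walk with nine edges, a contradiction.

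**Conclusion.** In all three cases every ray class is a tree of diameter at most $8$. We finish in the usual way, as in Epstein's criterion [PM, Proposition 4.12].

**(F5) Moore's theorem** (see [PM]). Suppose a closed equivalence relation on $S^2$ has more than one class, and all classes are connected and non-separating. Then the quotient is a sphere. For ray equivalence, the induced map on this sphere is a branched covering [PM, Proposition 4.3].

By (F1), our trees are finite. So they are proper subsets of the sphere and do not separate it.

The closed rays depend continuously on the angle. Hence the relation "equal, or on a common closed ray" is a compact subset of $S^2\times S^2$. Ray equivalence is its eightfold composite, so it is compact too. By (F5), the topological mating exists. ∎

## 5. Two remarks

**The bound 8 is optimal.** Let $q$ be the Airplane and let $p=\gamma_M(3/14)\in M_{1/3}$. This pair belongs to case (a). The legs of the tripod $C+\frac12$ end at $\gamma_p(3/14)$, $\gamma_p(5/14)$ and $\gamma_p(13/14)$. The first of these points is the critical value $p$. So the preimage of this tripod consists of two tripods glued at the end of a leg, and has diameter exactly $8$.

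**Jung's general criterion also follows from Lemma 1.** Let $p$ and $c$ lie in limbs. Proposition 4.1 of [J] assumes a set $F$ of angles with two properties:

- No angle of a generalized Hubbard tree of $f_c$ is iterated into $F$. Such a tree absorbs the landing points of all $c$-leaves.
- $F$ contains all angles on one side of an arc $[\alpha_p,-\alpha_p]\subset K_p$.

By the first property, every angle of $B_c$ visits $F$ only finitely often.

By the proof of Lemma 3, a non-collapsing $p$-leaf either reaches $\alpha_p$, or infinitely often joins the interior of $A_0$ to the interior of $A_1$. In the first case it runs through all angles of $\alpha_p$, one of which is in $F$. In the second case those iterates separate $\alpha_p$ from $-\alpha_p$, so they land on the arc from both sides. Either way, the leaf visits $F$ infinitely often.

In particular, the leaves at $\alpha_p$ are not $c$-leaves. So the limbs differ, and there is no common diameter. Lemma 1 now shows that all ray classes are trees of diameter at most $8$, and the mating exists as above.
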